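\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theoremintro}{Theorem}
\renewcommand{\theTheoremintro}{\Alph{Theoremintro}}
\newtheorem{Corollaryintro}[Theoremintro]{Corollary}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\Mt}{\mathcal{M}}
\newcommand{\Pt}{\mathcal{P}}
\newcommand{\Bt}{\mathcal{B}}
\newcommand{\Ut}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\abs}[1]{\lvert#1\rvert}
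\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title[Envelope maps of Lipschitz-free $p$-spaces]{On the kernel and the range of the envelope maps of Lipschitz-free $p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<p<q\le 1$. Albiac and Ansorena proved that the map from the Lipschitz-free $p$-space $\F_p(\Mt)$ into its $q$-Banach envelope is one-to-one whenever $\Mt$ is a $q$-metric space. For every $p$-metric space $\Mt$, we compute the quotient of $\F_p(\Mt)$ by the kernel of this map and determine exactly when the kernel is trivial. In particular, $\F_p(\Mt)$ has a separating dual if and only if $\Mt$ admits a bi-Lipschitz embedding into some $p$-Banach space with a separating dual. For $q$-metric spaces we also prove that the envelope map sends the closed unit ball onto a closed set, which is weakly closed if $q=1$.
\end{abstract}
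\maketitle

\section{Introduction and background}\noindent
For $0<q\le 1$, the \emph{$q$-Banach envelope} of a real quasi-Banach space $X$ is a $q$-Banach space $\widehat X$ together with a linear contraction $J_X\colon X\to\widehat X$ with dense range, through which every bounded operator from $X$ into a $q$-Banach space factors with the same norm. We call $J_X$ the \emph{$q$-envelope map}. When $q=1$, it is one-to-one precisely when $X^*$ separates the points of $X$. For a space defined as a completion this can be hard to decide, because $J_X$ may be one-to-one on a dense subspace and still have a nonzero kernel \cite{AAW}.

Lipschitz-free $p$-spaces, introduced by Albiac and Kalton \cite{AK}, are of this kind. Let $0<p\le1$ and let $(\Mt,d)$ be a \emph{$p$-metric space}, meaning that $d^p$ is a metric, with base point $0$. Let $\Pt(\Mt)$ be the vector space with basis $(\delta(x))_{x\ne0}$, and put $\delta(0)=0$ and $\Delta(x,y)=\delta(x)-\delta(y)$. By \cite[Proposition 4.1 and Theorem 4.10]{AACD}, the space $\F_p(\Mt)$ is the completion of $\Pt(\Mt)$ under the $p$-norm given by
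\begin{equation}\label{eq:norm}
\norm{\mu}^p=\inf\Big\{\sum_{j=1}^n\abs{c_j}^p d^p(x_j,y_j)\colon \mu=\sum_{j=1}^n c_j\Delta(x_j,y_j)\Big\}.
\end{equation}
For $p=1$ it is the classical free space $\F(\Mt)$, whose dual is $\Lip_0(\Mt)$. If $p<q\le1$, we write $J_{p,q}[\Mt]$ for the $q$-envelope map of $\F_p(\Mt)$. When $\Mt$ is $q$-metric, this is the canonical map into $\F_q(\Mt)$.

Answering a question from \cite{AK}, Albiac and Ansorena \cite{AA1} showed that $J_{p,1}[\Mt]$ is one-to-one for every metric space $\Mt$. They later extended this as follows.

\begin{Theorem}[\cite{AA2}]\label{thm:AA}
If $0<p<q\le 1$ and $\Mt$ is a $q$-metric space, then $J_{p,q}[\Mt]$ is one-to-one.
\end{Theorem}

However, $J_{p,q}[\Mt]$ is defined for every $p$-metric space. Theorem~\ref{thm:AA} does not apply to a $p$-Banach space that is not locally $q$-convex, such as the Hardy space $H_p$, and it does not decide whether $\F_p(\Mt)$ has a separating dual unless $\Mt$ is Lipschitz equivalent to a metric space. Some condition is needed, since the free $p$-space over $([0,1],\abs{\cdot}^{1/p})$ is $L_p$ \cite{AACD}.

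\begin{Question}\label{q}
For which $p$-metric spaces $\Mt$ is $J_{p,q}[\Mt]$ one-to-one? In particular, when does $\F_p(\Mt)^*$ separate the points of $\F_p(\Mt)$?
\end{Question}

For $q=1$ it is necessary that the real Lipschitz functions separate the points of $\Mt$, but this is not sufficient even for compact spaces (Example~\ref{ex:threshold}). To state the answer, let $\Bt_q(\Mt)$ be the space of bounded functions $f\colon\Mt\to\RR$ such that $\abs{f(x)-f(y)}\le C d^q(x,y)$ for some $C$ and all $x,y$. Put
\[
d_*(x,y)=\inf\Big(\sum_j d^p(x_j,y_j)\Big)^{1/p},
\]
where the infimum runs over the sequences of pairs for which the sum is finite and
\[
f(x)-f(y)=\sum_j \big(f(x_j)-f(y_j)\big)\qquad\text{for all } f\in\Bt_q(\Mt).
\]
Then $d_*\le d$ and $d_*^p$ is a pseudometric. Let $\Mt_*$ be the $p$-metric space obtained from $(\Mt,d_*)$ by identifying points at distance zero.

\begin{Theoremintro}[Main Theorem]\label{thm:main}
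Let $0<p<q\le1$ and let $(\Mt,d)$ be a pointed $p$-metric space. The natural map $\Mt\to\Mt_*$ induces a surjective linear isometry
\[
\F_p(\Mt)/\ker J_{p,q}[\Mt]\longrightarrow\F_p(\Mt_*).
\]
Moreover, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:inj} $J_{p,q}[\Mt]$ is one-to-one.
\item\label{it:emb} $\Mt$ admits a bi-Lipschitz embedding into a $p$-Banach space whose $q$-envelope map is one-to-one.
\item\label{it:met} $d_*=d$.
\item\label{it:dense} The functions in $\Bt_q(\Mt)$ that vanish at $0$ are weak$^*$-dense in the H\"older space $\Lip_0(\Mt,d^p)=\F(\Mt,d^p)^*$.
\end{enumerate}
\end{Theoremintro}

Theorem~\ref{thm:AA} follows from \ref{it:emb} by embedding $\Mt$ in $\F_q(\Mt)$. For linear spaces we get the following.

\begin{Corollaryintro}\label{cor:linear}
Let $0<p<q\le 1$, let $X$ be a $p$-Banach space, and let $N$ be the kernel of its $q$-envelope map. Then $X_*=X/N$ isometrically. In particular, $\F_p(X)^*$ separates the points of $\F_p(X)$ if and only if $X^*$ separates the points of $X$.
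\end{Corollaryintro}

Our second theorem strengthens the conclusion of Theorem~\ref{thm:AA} under the same hypothesis. For metric spaces, it describes $\F_p(\Mt)$ inside $\F(\Mt)$ and recovers its $p$-norm exactly from finite-rank operators.

\begin{Theoremintro}\label{thm:closed}
Let $0<p<q\le1$, let $\Mt$ be a pointed $q$-metric space, and put $J=J_{p,q}[\Mt]$. Then $J$ maps the closed unit ball of $\F_p(\Mt)$ onto a closed subset of $\F_q(\Mt)$. If $q=1$, this set is weakly closed, and for every $\nu\in\F(\Mt)$,
\begin{equation}\label{eq:duality}
\sup_f\norm{\widehat f(\nu)}_E=
\begin{cases}\norm{\mu}_{\F_p(\Mt)}&\text{if }\nu=J\mu,\\ \infty&\text{if }\nu\notin J(\F_p(\Mt)).\end{cases}
\end{equation}
Here $f$ runs over the $1$-Lipschitz maps with $f(0)=0$ from $\Mt$ into finite-dimensional $p$-normed spaces $E$, and $\widehat f\colon\F(\Mt)\to E$ is the linearization of $f$.
\end{Theoremintro}

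In Theorem~\ref{thm:closed}, the assumption that $\Mt$ is $q$-metric cannot be weakened to the injectivity of $J$ (Example~\ref{ex:notclosed}).

The proofs rest on a statement that needs no hypothesis on the $p$-metric space: the operators from $\F_p(\Mt)$ into $L_p(\RR)$ always separate points (Theorem~\ref{thm:slices}). We use neither Theorem~\ref{thm:AA} nor the embedding theorems of \cite{CR,AA2} on which its earlier proofs depend.

\section{Preparatory results}\noindent
Several distances on the same set will be compared, so we adapt the notation. Let $0<p\le 1$ and let $\rho$ be a pseudometric on a pointed set $\Mt$. Formula \eqref{eq:norm}, with $\rho$ in place of $d^p$, defines a $p$-seminorm on $\Pt(\Mt)$. We denote the associated $p$-Banach space by $\G_p(\Mt,\rho)$, or $\G_p(\rho)$. It is the free $p$-space over $(\Mt,\rho^{1/p})$ with points at distance zero identified, and $\norm{\Delta(x,y)}^p=\rho(x,y)$. We write $\Lip(\rho)$ for the real $\rho$-Lipschitz functions on $\Mt$.

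A map $\phi$ from $\Mt$ into a $p$-Banach space with $\norm{\phi(x)-\phi(y)}^p\le C\rho(x,y)$ induces an operator on $\G_p(\rho)$, of norm at most $C^{1/p}$, that sends $\Delta(x,y)$ to $\phi(x)-\phi(y)$. In particular, a Lipschitz map $g$ between pseudometric spaces induces an operator $g_*$ between their spaces $\G_p$. The operators induced by identities and inclusions are called \emph{canonical}. Every $\mu\in\G_p(\rho)$ has an \emph{expansion}
\begin{equation}\label{eq:exp}
\mu=\sum_{j=1}^\infty c_j\Delta(x_j,y_j),\qquad \sum_{j=1}^\infty\abs{c_j}^p\rho(x_j,y_j)<\infty.
\end{equation}
The second sum is the \emph{cost} of the expansion.

For $f\in\Lip(\rho)$ we define the \emph{slicing operator} $S_f\colon\G_p(\rho)\to L_p(\RR)$ by
\[
S_f\Delta(x,y)=\chi_{(-\infty,f(x))}-\chi_{(-\infty,f(y))}.
\]
It is bounded because $\norm{S_f\Delta(x,y)}_p^p=\abs{f(x)-f(y)}$.

\begin{Lemma}\label{lem:basic}
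Let $\mu$ be as in \eqref{eq:exp} and $f\in\Lip(\rho)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For almost every $t\in\RR$ we have, with absolute convergence,
\begin{equation}\label{eq:slice}
S_f\mu(t)=\sum_j c_j\big(\chi_{\{f>t\}}(x_j)-\chi_{\{f>t\}}(y_j)\big).
\end{equation}
\item Suppose that $f_n\in\Lip(\rho)$, that $f_n\to f$ at all the points $x_j$ and $y_j$, and that $\sum_j\abs{c_j}^p\sup_n\abs{f_n(x_j)-f_n(y_j)}<\infty$. Then $S_{f_n}\mu\to S_f\mu$ in $L_p(\RR)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $\sum_j\norm{c_jS_f\Delta(x_j,y_j)}_p^p<\infty$, the terms in \eqref{eq:slice} form a sequence in $\ell_p\subset\ell_1$ for almost every $t$. This gives (a). The quantity $\norm{(S_{f_n}-S_f)\Delta(x_j,y_j)}_p^p$ tends to zero for each $j$ and is at most $2\sup_k\abs{f_k(x_j)-f_k(y_j)}$. So (b) follows by dominated convergence.
\end{proof}

The right-hand side of \eqref{eq:slice} involves neither $p$ nor $\rho$. This will let us pass from one exponent to another.

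Next we reduce to finite dimensions with no loss in the norm. The passage to trees in the proof is standard for concave costs, and was used for free $p$-spaces by C\'uth and Raunig \cite[Theorem 2.2]{CR}. The functions $g_A$ below are modelled on the dynamic programs for Steiner trees and concave-cost flows in \cite{DW,EMV}.

\begin{Lemma}\label{lem:reduction}
For each $\lambda\in\Pt(\Mt)$ there are $n\in\NN$, a compact set $Z\subset\ell_\infty^n$ and a $1$-Lipschitz map $g\colon(\Mt,\rho)\to Z$ such that
\[
\norm{g_*\lambda}_{\G_p(Z,\norm{\cdot}_\infty)}=\norm{\lambda}_{\G_p(\rho)}.
\]
\end{Lemma}

\begin{proof}
We may assume that $\Lambda:=\norm{\lambda}^p>0$. Write $\lambda=\sum_{s\in F}a_s\delta(s)$, where $F$ is finite, $0\in F$ and $\sum_{s\in F}a_s=0$. For $A\subset F$ put $a(A)=\sum_{s\in A}a_s$ and
\[
g_A(x)=\min\Big\{\Lambda,\Big\lVert\sum_{s\in A}a_s\Delta(s,x)\Big\rVert^p\Big\},\qquad x\in\Mt.
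\]
The function $g_A$ is $\abs{a(A)}^p$-Lipschitz, and $g_{A\cup B}\le g_A+g_B$ for disjoint $A$ and $B$. Also $g_{\{s\}}(s)=0$ and $g_F\equiv\Lambda$.

Let $g$ be the map whose coordinates are the functions $\abs{a(A)}^{-p}g_A$ with $a(A)\neq0$, and let $Z$ be the closure of $g(\Mt)$. Then $g$ is $1$-Lipschitz and $Z$ is compact. We have $g_A=\gamma_A\circ g$, where $\gamma_A$ is $\abs{a(A)}^p$ times a coordinate if $a(A)\ne0$, and a constant otherwise. Thus $\gamma_A$ is $\abs{a(A)}^p$-Lipschitz on $Z$, $\gamma_{\{s\}}(g(s))=0$ and $\gamma_F\equiv\Lambda$. By density, $\gamma_{A\cup B}\le\gamma_A+\gamma_B$ on $Z$ for disjoint $A$ and $B$.

It remains to show that every finite expansion of $g_*\lambda$ in $\Pt(Z)$ has cost at least $\Lambda$. Regard the expansion as a flow on a finite graph whose vertex set contains $g(F)$. Merging parallel edges does not increase the cost. If the edges with nonzero coefficient contain a cycle, add $t$ units of flow around it. On the largest interval of values of $t$ around $0$ where no coefficient changes sign, the cost is concave and nonnegative. It therefore attains its minimum at a finite endpoint, where an edge disappears. Repeating this, and then adding edges with coefficient zero, we may assume that the graph is a tree.

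Choose a root $o$. For a vertex $v$, let $A_v$ be the set of $s\in F$ such that $g(s)$ is $v$ or a descendant of $v$. The coefficient of the edge joining a vertex $u$ to its parent is $\pm a(A_u)$. Summing over the children $u$ of $v$, we have
\[
\gamma_{A_v}(v)\le\sum_u\gamma_{A_u}(v)\le\sum_u\big(\gamma_{A_u}(u)+\abs{a(A_u)}^p\norm{u-v}_\infty\big).
\]
By induction from the leaves, $\Lambda=\gamma_F(o)$ is at most the cost.
\end{proof}

The next theorem is an analogue of White's theorem that a flat chain in Euclidean space is determined by its slices \cite{White}. The random grid in its proof is the usual device from the deformation theorem. A different reduction to grids in Euclidean spaces appears in \cite{AA2}.

\begin{Theorem}\label{thm:slices}
Let $0<p\le1$ and $\mu\in\G_p(\Mt,\rho)$. If $S_f\mu=0$ for every $f\in\Lip(\rho)$, then $\mu=0$.
\end{Theorem}

\begin{proof}
Suppose first that $\Mt$ is a compact subset of $\ell_\infty^n$. Take an expansion \eqref{eq:exp} and put $r_j=\norm{x_j-y_j}_\infty$. Let $Q(z,t)$ be the closed ball of $\ell_\infty^n$ with center $z$ and radius $t$. By \eqref{eq:slice} with $f=\norm{\cdot-z}_\infty$, for each $z\in\RR^n$ and almost every $t>0$ we have, with absolute convergence,
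\begin{equation}\label{eq:cube}
\sum_jc_j\big(\chi_{Q(z,t)}(x_j)-\chi_{Q(z,t)}(y_j)\big)=0.
\end{equation}
By Fubini's theorem, there are arbitrarily small $t>0$ for which \eqref{eq:cube} holds for almost every $z$. Fix such a $t$, and fix $N\in\NN$.

Choose $\omega$ uniformly at random in $[0,2t)^n$, and consider the cubes $Q(\omega+2tk,t)$, $k\in\ZZ^n$. Almost surely, all of them satisfy \eqref{eq:cube}, and no $x_j$ or $y_j$ lies on the boundary of any of them. Let $R_j=r_j+4t$ if $x_j$ and $y_j$ lie in different cubes, and $R_j=0$ otherwise. The first case has probability at most $\min\{1,nr_j/(2t)\}$, so the expectation of $R_j$ is at most $(2n+1)r_j$. Hence we can fix an $\omega$ with the almost sure properties above and with
\[
\sum_{j>N}\abs{c_j}^pR_j\le(2n+1)\sum_{j>N}\abs{c_j}^pr_j.
\]

Select a point of $\Mt$ in each of the finitely many cubes that meet $\Mt$. Let $u_j$ and $v_j$ be the points selected in the cubes containing $x_j$ and $y_j$. Then $\norm{u_j-v_j}_\infty\le R_j$. By \eqref{eq:cube}, the series $\sum_jc_j\Delta(u_j,v_j)$ converges to zero. Since the cubes have diameter $2t$,
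\[
\Big\lVert\sum_{j\le N}c_j\Delta(x_j,y_j)\Big\rVert^p\le 4t\sum_{j\le N}\abs{c_j}^p+(2n+1)\sum_{j>N}\abs{c_j}^pr_j.
\]
Letting $t\to0$ and then $N\to\infty$ gives $\mu=0$.

In the general case, take $\lambda\in\Pt(\Mt)$ and let $g$ be as in Lemma~\ref{lem:reduction}. Since $S_f(g_*\mu)=S_{f\circ g}\mu=0$ for every Lipschitz function $f$ on $Z$, the first part gives $g_*\mu=0$. Hence $\norm{\lambda}=\norm{g_*(\lambda-\mu)}\le\norm{\lambda-\mu}$. Now let $\lambda\to\mu$.
\end{proof}

Finally, we recall the form of the envelope (cf.\ \cite[Proposition 4.20]{AACD}). Let $(\Mt,d)$ be $p$-metric, $p<q\le1$, and let $\theta$ be the largest pseudometric dominated by $d^q$. Then $J_{p,q}[\Mt]$ is the canonical map
\begin{equation}\label{eq:env}
\F_p(\Mt)=\G_p(d^p)\longrightarrow\G_q(\theta).
\end{equation}
Indeed, this map is a contraction with dense range. If $T$ is a contraction from $\F_p(\Mt)$ into a $q$-Banach space, then $\norm{T\Delta(x,y)}^q$ is a pseudometric dominated by $d^q$, hence by $\theta$. So $T$ factors contractively through $\G_q(\theta)$.

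\section{Proof of Main Theorem}\noindent
We first prove a result on pairs of distances. Let $\sigma\le\rho$ be pseudometrics on $\Mt$. Call a finite or infinite sequence of pairs $(x_j,y_j)$ \emph{admissible} for $(x,y)$ if $\sum_j\rho(x_j,y_j)<\infty$ and
\[
f(x)-f(y)=\sum_j\big(f(x_j)-f(y_j)\big),\qquad f\in\Lip(\sigma).
\]
Let $\tau(x,y)$ be the infimum of $\sum_j\rho(x_j,y_j)$ over all such sequences. Interlacing two sequences shows that $\tau$ is a pseudometric, and clearly $\tau\le\rho$. Note that no exponent enters its definition.

For $p=1$, the fact that the quotient below is again a free space is in essence Weaver's description of the weak$^*$-closed sublattices of Lipschitz spaces \cite{Weaver}. The injectivity of linearizations for $p=1$ is studied in \cite{GPP}. For $p<1$, slices take the place of duality.

\begin{Theorem}\label{thm:quotient}
Let $0<p\le1$ and let $K_p$ be the kernel of the canonical map $\G_p(\rho)\to\G_p(\sigma)$. The canonical map $\G_p(\rho)\to\G_p(\tau)$ induces an isometry of $\G_p(\rho)/K_p$ onto $\G_p(\tau)$. Consequently, the following are equivalent: $K_p=\{0\}$; $\tau=\rho$; $\rho\le C\tau$ for some $C$.
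\end{Theorem}

\begin{proof}
Let $(x_j,y_j)_j$ be admissible for $(x,y)$, and consider the series
\[
\Delta(x,y)-\sum_j\Delta(x_j,y_j).
\]
Its sum in the Banach space $\G_1(\sigma)$ is annihilated by every functional, so it is zero. By \eqref{eq:slice} and Theorem~\ref{thm:slices}, its sum in $\G_p(\sigma)$ is also zero. Thus its sum in $\G_p(\rho)$ belongs to $K_p$. It follows that $\norm{\Delta(x,y)+K_p}^p\le\tau(x,y)$, so there is a contraction
\[
V\colon\G_p(\tau)\to\G_p(\rho)/K_p,\qquad V\Delta(x,y)=\Delta(x,y)+K_p.
\]

We now show that each $\mu\in K_p$ is mapped to zero in $\G_p(\tau)$. Take an expansion \eqref{eq:exp} and write $\rho_j=\rho(x_j,y_j)$. Choose weights $w_j\ge1$ with
\[
w_j\to\infty\qquad\text{and}\qquad\sum_j\abs{c_j}^pw_j\rho_j<\infty.
\]
Given $k\in\NN$, consider finite chains in $\Mt$ with two kinds of steps. A \emph{jump} joins any two points $u$ and $v$, and has length $k\sigma(u,v)$. The \emph{$j$th edge} joins $x_j$ and $y_j$, in either direction, and has length $w_j\rho_j$. Let $D_k(x,y)$ be the infimum of the lengths of the chains from $x$ to $y$. The pseudometrics $D_k$ increase with $k$, and
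\[
D_k\le k\sigma,\qquad D_k(x_j,y_j)\le w_j\rho_j.
\]
We claim that
\begin{equation}\label{eq:claim}
\sup_kD_k(x,y)\ge\tau(x,y),\qquad x,y\in\Mt.
\end{equation}

Suppose that $D_k(x,y)<L$ for all $k$. For each $k$, take a chain from $x$ to $y$ of length less than $L$ with no repeated points. It uses each edge at most once. Recording the directions gives finitely supported sequences $(\varepsilon_j^k)_j$ in $\{-1,0,1\}$ such that $\sum_j\abs{\varepsilon_j^k}w_j\rho_j\le L$ and
\[
\Big\lvert f(x)-f(y)-\sum_j\varepsilon_j^k\big(f(x_j)-f(y_j)\big)\Big\rvert\le\frac Lk
\]
whenever $f$ is $1$-Lipschitz for $\sigma$. Along a subsequence, $\varepsilon_j^k\to\varepsilon_j$ for every $j$, and then $\sum_j\abs{\varepsilon_j}\rho_j\le L$. The tails are small uniformly in $k$, because
\[
\sum_{j>n}\abs{\varepsilon_j^k}\,\abs{f(x_j)-f(y_j)}\le\sum_{j>n}\abs{\varepsilon_j^k}\rho_j\le\frac{L}{\min_{j>n}w_j}.
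\]
Hence $f(x)-f(y)=\sum_j\varepsilon_j(f(x_j)-f(y_j))$. The pairs with $\varepsilon_j\neq0$, suitably oriented, are therefore admissible for $(x,y)$, and $\tau(x,y)\le L$. This proves \eqref{eq:claim}.

Let $f$ be $1$-Lipschitz for $\tau$, and put $F_n=\{x_j,y_j\colon j\le n\}$. By \eqref{eq:claim}, there is $k_n$ such that $\tau\le2D_{k_n}$ on $F_n\times F_n$. By McShane's theorem, $f|_{F_n}$ extends to a function $f_n$ on $\Mt$ that is $2$-Lipschitz for $D_{k_n}$. Then $f_n\in\Lip(\sigma)$, so $S_{f_n}\mu=0$. Moreover, $\abs{f_n(x_j)-f_n(y_j)}\le2w_j\rho_j$ for all $n$ and $j$. Lemma~\ref{lem:basic}(b) gives $S_f\mu=0$. By Theorem~\ref{thm:slices}, the image of $\mu$ in $\G_p(\tau)$ is zero.

The canonical map thus induces a contraction $U\colon\G_p(\rho)/K_p\to\G_p(\tau)$. Since $U$ and $V$ are mutually inverse on dense subspaces, $U$ is a surjective isometry. If $K_p=\{0\}$, evaluating $U$ at $\Delta(x,y)$ gives $\tau=\rho$. If $\rho\le C\tau$, the canonical map $\G_p(\rho)\to\G_p(\tau)$ is an isomorphism, so $K_p=\{0\}$.
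\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $J=J_{p,q}[\Mt]$ and $\rho=d^p$. Let $\theta$ be as in \eqref{eq:env}, and put $\sigma=\min\{\theta,1\}$. Then $\sigma\le\min\{d^q,1\}\le\rho$. The space $\Lip(\sigma)$ consists of the bounded functions in $\Lip(\theta)$, so it equals $\Bt_q(\Mt)$. Hence $\tau=d_*^p$.

Let $\mu\in\F_p(\Mt)$ have the expansion \eqref{eq:exp}. Since $p<q$, the same series is an expansion of $J\mu$ in $\G_q(\theta)$. By Theorem~\ref{thm:slices} with exponent $q$, we have $J\mu=0$ if and only if the series in \eqref{eq:slice} vanishes almost everywhere for each $f\in\Lip(\theta)$. Truncating $f$ at the levels $\pm R$ does not change that series for $\abs t<R$, so it is enough to consider $f\in\Lip(\sigma)$. By Theorem~\ref{thm:slices} with exponent $p$, this condition says that $\mu\in K_p$. Thus $\ker J=K_p$.

Theorem~\ref{thm:quotient} now gives the isometry and the equivalence of \ref{it:inj} and \ref{it:met}. The same theorem with exponent $1$ shows that \ref{it:met} is equivalent to $K_1=\{0\}$. Since $K_1$ is the annihilator of $\Bt_q(\Mt)$ in $\F(\Mt,d^p)$, this is equivalent to \ref{it:dense}.

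If \ref{it:inj} holds, the embedding $\delta\colon\Mt\to\F_p(\Mt)$ gives \ref{it:emb}. Conversely, let $\phi$ be a $1$-Lipschitz map from $\Mt$ into a $p$-Banach space $Y$ whose $q$-envelope map $J_Y$ is one-to-one. Let $\Phi\colon\F_p(\Mt)\to Y$ be the induced contraction. The operator $J_Y\Phi$ factors through $J$, so $\Phi$ vanishes on $\ker J$. Therefore
\begin{equation}\label{eq:phi}
\norm{\phi(x)-\phi(y)}\le\norm{\Delta(x,y)+\ker J}=d_*(x,y).
\end{equation}
If $\phi$ is bi-Lipschitz, then $d\le Cd_*$ for some $C$, and $\ker J=\{0\}$ by Theorem~\ref{thm:quotient}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
The space $X/N$ maps injectively into a $q$-Banach space, so its $q$-envelope map is one-to-one. Applying \eqref{eq:phi} to the quotient map gives $\norm{x-y+N}\le d_*(x,y)$.

The infimum of $(\sum_i\norm{z_i}^q)^{1/q}$ over the finite decompositions $z=\sum_iz_i$ is a continuous $q$-seminorm on $X$, so it vanishes for $z\in N$. Hence every function in $\Bt_q(X)$ is constant on the cosets of $N$. For $z\in N$, the single pair $(x+z,y)$ is thus admissible for $(x,y)$, and $d_*(x,y)\le\norm{x-y+z}$. This proves that $X_*=X/N$. The last assertion is the equivalence of \ref{it:inj} and \ref{it:met} for $q=1$.
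\end{proof}

\section{The image of the unit ball}\noindent
To prove Theorem~\ref{thm:closed}, we pass to the limit term by term in a family of expansions. The limit lives on a larger space $\Mt'$, and we then show that it comes from $\Mt$. The space $\Mt'$ is a version of the Lipschitz realcompactification, with the distance used for $p=1$ in \cite{APS}.

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Put $\rho=d^p$, $\theta=d^q$ and $s=p/q$. Let $B$ be the closed unit ball of $\F_p(\Mt)$. Let $\nu$ belong to the closure of $J(B)$, taken in the norm topology if $q<1$ and in the weak topology if $q=1$. There is a net $(\mu_\alpha)$ in $\Pt(\Mt)$ with $\norm{\mu_\alpha}_{\F_p(\Mt)}<1$ and $J\mu_\alpha\to\nu$ in that topology. All limits in $\alpha$ will be taken along a fixed ultrafilter $\Ut$ refining the order filter. Write
\[
\mu_\alpha=\sum_jc_j^\alpha\Delta(x_j^\alpha,y_j^\alpha),\qquad a_j^\alpha=c_j^\alpha d(x_j^\alpha,y_j^\alpha),
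\]
where $c_j^\alpha\ge0$ vanishes for large $j$, $(a_j^\alpha)_j$ is nonincreasing, and $\sum_j(a_j^\alpha)^p\le1$. Then $a_j^\alpha\le j^{-1/p}$.

Let $\Mt'$ be the set of families $u=(u^\alpha)$ in $\Mt$ with $\lim_\alpha d(u^\alpha,0)<\infty$, and identify $\Mt$ with the constant families. If $f\colon\Mt\to\RR$ is bounded on bounded sets, put $\bar f(u)=\lim_\alpha f(u^\alpha)$. Define pseudometrics on $\Mt'$ by
\[
\theta'(u,v)=\sup\{\abs{\bar f(u)-\bar f(v)}\colon f\text{ is $1$-Lipschitz for }\theta\},\qquad\rho'=(\theta')^s.
\]
They extend $\theta$ and $\rho$, and $\theta'(u,v)\le\lim_\alpha\theta(u^\alpha,v^\alpha)$. Consider the canonical contractions
\[
\iota_p\colon\F_p(\Mt)\to\G_p(\rho'),\quad\iota_q\colon\F_q(\Mt)\to\G_q(\theta'),\quad J'\colon\G_p(\rho')\to\G_q(\theta').
\]
We have $J'\iota_p=\iota_qJ$, and $S_{\bar f}\,\iota_q=S_f$ for $f\in\Lip(\theta)$. In particular, $\iota_q$ is one-to-one by Theorem~\ref{thm:slices}.

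Put $c_j=\lim_\alpha c_j^\alpha\in[0,\infty]$, $x_j=(x_j^\alpha)_\alpha$ and $y_j=(y_j^\alpha)_\alpha$. If $0<c_j<\infty$, then $\lim_\alpha d(x_j^\alpha,y_j^\alpha)<\infty$, so either both $x_j$ and $y_j$ belong to $\Mt'$ or neither does. Let $\Gamma$ be the set of $j$ such that $0<c_j<\infty$ and $x_j,y_j\in\Mt'$. Since
\[
\sum_{j\in\Gamma}c_j^p\rho'(x_j,y_j)\le\sum_j\lim_\alpha(a_j^\alpha)^p\le1,
\]
the vector $\mu=\sum_{j\in\Gamma}c_j\Delta(x_j,y_j)$ lies in the unit ball of $\G_p(\rho')$.

\smallskip
\emph{Step 1: if $f$ is $1$-Lipschitz for $\theta$ and has bounded support, then $S_f\nu=S_{\bar f}J'\mu$.}
Put $\varphi_j^\alpha=c_j^\alpha S_f\Delta(x_j^\alpha,y_j^\alpha)$, so that
\[
\norm{\varphi_j^\alpha}_q^q\le(a_j^\alpha)^q\le j^{-q/p}.
\]
Put $\varphi_j=c_jS_{\bar f}\Delta(x_j,y_j)$ for $j\in\Gamma$, and $\varphi_j=0$ otherwise. If $c_j<\infty$, then $\varphi_j^\alpha\to\varphi_j$ in $L_q(\RR)$. This is clear for $j\in\Gamma$. For $c_j=0$ it holds because $f$ is bounded, and in the remaining case because both points leave the support of $f$. If $c_j=\infty$, then $d(x_j^\alpha,y_j^\alpha)\to0$, so the support of $\varphi_j^\alpha$ shrinks to the point $t_j:=\lim_\alpha f(x_j^\alpha)$.

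Fix $n\in\NN$ and $\varepsilon>0$. Let $W$ be the set of real numbers at distance greater than $\varepsilon$ from every $t_j$ with $j\le n$ and $c_j=\infty$. Then
\[
\lim_\alpha\Big\lVert\chi_W\Big(S_fJ\mu_\alpha-\sum_{j\le n}\varphi_j\Big)\Big\rVert_q^q\le\sum_{j>n}j^{-q/p}.
\]
The same bound holds with $\nu$ in place of $J\mu_\alpha$. For $q<1$ this follows from the continuity of $S_f$, and for $q=1$ from its weak continuity and the weak lower semicontinuity of the norm. Letting $\varepsilon\to0$ and then $n\to\infty$ gives $S_f\nu=\sum_j\varphi_j=S_{\bar f}J'\mu$.

\smallskip
\emph{Step 2: $J'\mu=\iota_q\nu$.}
Let $h$ be $1$-Lipschitz for $\theta'$, let $F\subset\Mt'$ be finite and nonempty, and let $\varepsilon>0$. By the definition of $\theta'$, for $u,v\in F$ there is a function $f_{u,v}$, $1$-Lipschitz for $\theta$, with
\[
\bar f_{u,v}(u)=h(u),\qquad\abs{\bar f_{u,v}(v)-h(v)}<\varepsilon.
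\]
Then $f=\max_u\min_vf_{u,v}$ satisfies $\abs{\bar f-h}<\varepsilon$ on $F$. Truncating $f$ between the functions $\pm\max\{R-\theta(\cdot,0),0\}$, with $R$ large, we may also assume that it has bounded support. Thus, on any countable set, $h$ is a pointwise limit of functions $\bar f$ with $f$ as in Step~1. Lemma~\ref{lem:basic}(b) gives $S_h(J'\mu-\iota_q\nu)=0$, and Theorem~\ref{thm:slices} applies.

\smallskip
\emph{Step 3: $\iota_p$ is an isometric embedding.}
Let $g\colon\Mt\to\RR$ be bounded and $1$-Lipschitz for $\rho$. Suppose that $\bar g(v)<b<a<\bar g(u)$, and let $f$ be the $\theta$-distance to the set $\{g\le b\}$. Then $\bar f(v)=0$ and $\bar f(u)\ge(a-b)^{1/s}$, so $\rho'(u,v)\ge a-b$. Hence $\bar g$ is $1$-Lipschitz for $\rho'$.

Given $\lambda\in\Pt(\Mt)$, apply this to the coordinates of the map $g\colon\Mt\to Z$ of Lemma~\ref{lem:reduction}. As $Z$ is compact, we obtain a $1$-Lipschitz extension $\bar g\colon(\Mt',\rho')\to Z$. Therefore
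\[
\norm\lambda=\norm{\bar g_*\iota_p\lambda}\le\norm{\iota_p\lambda}\le\norm{\lambda}.
\]

\emph{Step 4: $\mu$ belongs to the closed subspace $Y=\iota_p(\F_p(\Mt))$.}
Collapse $\Mt$ to a point by means of the pseudometrics
\[
\theta''(u,v)=\min\{\theta'(u,v),\theta'(u,\Mt)+\theta'(v,\Mt)\},\qquad\rho''=(\theta'')^s.
\]
By Step~2, the image of $\mu$ in $\G_q(\theta'')$ is zero. The canonical map $\G_p(\rho'')\to\G_q(\theta'')$ is the $q$-envelope map of the free $p$-space over a $q$-metric space, so it is one-to-one by Theorem~\ref{thm:main}. Hence the image of $\mu$ in $\G_p(\rho'')$ is zero. On the other hand,
\[
\norm{\Delta(u,v)+Y}^p\le\min\{\rho'(u,v),\rho'(u,\Mt)+\rho'(v,\Mt)\}\le2\rho''(u,v).
\]
So the quotient map onto $\G_p(\rho')/Y$ factors through $\G_p(\rho'')$, and $\mu\in Y$.

\smallskip
By Steps 3 and 4, $\mu=\iota_p\mu_0$ for some $\mu_0\in B$. Then $\iota_qJ\mu_0=J'\mu=\iota_q\nu$, whence $\nu=J\mu_0$. This proves that $J(B)$ is closed, and weakly closed if $q=1$.

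It remains to prove \eqref{eq:duality}. The inequality $\le$ follows from the universal property of $\F_p(\Mt)$. By homogeneity, it suffices to show that the supremum exceeds $1$ whenever $\nu\notin J(B)$. Since $J(B)$ is weakly closed, there is a bounded operator $T$ from $\F(\Mt)$ onto a finite-dimensional space $E$ such that $T\nu$ lies outside the closure $C$ of $TJ(B)$. The operator $TJ$ has dense range, so it is onto. Thus $C$ is a compact, symmetric, $p$-convex neighborhood of zero, and so it is the unit ball of a $p$-norm on $E$. For this $p$-norm, $f=T\circ\delta$ is $1$-Lipschitz and $\norm{\widehat f(\nu)}_E=\norm{T\nu}_E>1$.
\end{proof}

\section{Examples}\noindent
For subsets of the line, Theorem~\ref{thm:main} gives an explicit answer to Question~\ref{q}. A \emph{gap} of a compact set $E\subset\RR$ is a bounded component of its complement, and $\abs E$ is its Lebesgue measure.

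\begin{Proposition}\label{prop:line}
Let $0<p\le r<q\le1$, and equip a compact set $K\subset\RR$ with $d(x,y)=\abs{x-y}^{1/r}$. Then $J_{p,q}[K]$ fails to be one-to-one if and only if $K$ contains a compact set $E$ such that
\begin{equation}\label{eq:gaps}
\abs E>0\qquad\text{and}\qquad\sum_{I\text{ gap of }E}\abs I^{p/r}<\infty.
\end{equation}
\end{Proposition}

\begin{proof}
Suppose that $E$ satisfies \eqref{eq:gaps}. Then
\[
\mu=\Delta(\max E,\min E)-\sum_{(a,b)\text{ gap of }E}\Delta(b,a)
\]
belongs to $\F(K,d^p)$. It is nonzero, since its value at the function $t\mapsto t$ is $\abs E$. Given $f\in\Bt_q(K)$, extend $f|_E$ affinely across the gaps of $E$. The extension is Lipschitz in the usual sense, and its derivative vanishes almost everywhere on $E$ because $q/r>1$. Hence $f$ annihilates $\mu$, and condition \ref{it:dense} of Theorem~\ref{thm:main} fails.

Conversely, suppose that \ref{it:met} fails. There are $y<x$ in $K$ and a sequence $(x_j,y_j)_j$, admissible for $(x,y)$, such that the open intervals $I_j$ with endpoints $x_j$ and $y_j$ satisfy $\sum_j\abs{I_j}^{p/r}<(x-y)^{p/r}$. As $p/r\le1$, also $\sum_j\abs{I_j}<x-y$. If $(a,b)\subset[y,x]$ is a gap of $K$, then $\chi_{[b,\infty)}\in\Bt_q(K)$, so admissibility forces $(a,b)\subset I_j$ for some $j$. Therefore $E=[y,x]\setminus\bigcup_jI_j$ is a compact subset of $K$ of positive measure. Each gap $I$ of $E$ is a component of $\bigcup_jI_j$, so $\abs I^{p/r}\le\sum_{I_j\subset I}\abs{I_j}^{p/r}$. This gives \eqref{eq:gaps}.
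\end{proof}

\begin{Example}\label{ex:threshold}
Let $0<p_0<r<1$. \emph{There is a compact $r$-metric space $K$, whose points are separated by its real Lipschitz functions, such that for $0<p\le r$ the space $\F_p(K)$ has a separating dual if and only if $p\le p_0$.}

Choose $\varepsilon>0$ with $\varepsilon\sum_{n\ge0}2^{n-nr/p_0}<1$. Starting from $[0,1]$, remove at stage $n\ge0$ the central open interval of length $\varepsilon2^{-nr/p_0}$ from each of the $2^n$ intervals present. Equip the resulting Cantor set $K$ with $\abs{x-y}^{1/r}$. The functions $\chi_{[b,\infty)}$, where $(a,b)$ is a gap of $K$, are Lipschitz and separate its points. If $p>p_0$, then $E=K$ satisfies \eqref{eq:gaps}.

Now let $p\le p_0$, and let $E\subset K$ be compact with $\abs E>0$. Let $N_n$ be the number of intervals of stage $n$ that meet $E$. The sequence $(2^{-n}N_n)$ is nonincreasing and bounded below by $\abs E$, so it has a limit $\eta>0$. The number of intervals of stage $n$ both of whose children meet $E$ is $N_{n+1}-N_n$, which is asymptotic to $\eta2^n$. Each of these intervals contains a gap of $E$ with one endpoint in each child. This gap has length at least $\varepsilon2^{-nr/p_0}$, and it determines the interval. Hence
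\[
\sum_{I\text{ gap of }E}\abs I^{p/r}\ge\varepsilon^{p/r}\sum_n(N_{n+1}-N_n)2^{-np/p_0}=\infty.
\]
The assertion follows from Proposition~\ref{prop:line} with $q=1$.
\end{Example}

\begin{Example}\label{ex:notclosed}
Let $0<p<q\le1$ and $X=(\bigoplus_{n}\ell_p^{2^n})_{c_0}$. This $p$-Banach space has a separating dual, so $J=J_{p,q}[X]$ is one-to-one by Theorem~\ref{thm:main}. \emph{The image under $J$ of the closed unit ball of $\F_p(X)$ is not closed.}

Let $z_n$ be the vector of the $n$th summand whose coordinates all equal $2^{-n/p}$, and put $u_n=z_1+\dots+z_n$. Then $\norm{\delta(u_n)}=1$. Changing one coordinate at a time gives $\theta(u_{n-1},u_n)\le2^{n(1-q/p)}$, with $\theta$ as in \eqref{eq:env}. So $(J\delta(u_n))_n$ converges. Suppose that its limit is $J\mu$, and let $\beta\colon\F_p(X)\to X$ be the linearization of the identity. For each coordinate functional $e^*$, the functional $e^*\beta$ factors through $J$, so $e^*(\beta\mu)=\lim_ne^*(u_n)$. Thus the $n$th block of $\beta\mu$ is $z_n$ for every $n$. This is impossible in $X$, because $\norm{z_n}=1$.
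\end{Example}

\begin{thebibliography}{99}

\bibitem{AA1} F. Albiac and J. L. Ansorena, \emph{On Banach envelopes and duals of Lipschitz-free $p$-spaces for $0<p<1$}, arXiv:2508.00490 (2025).

\bibitem{AA2} F. Albiac and J. L. Ansorena, \emph{Lipschitz extensions into $p$-Banach spaces, and canonical embeddings of Lipschitz-free $p$-spaces for $0<p<1$}, arXiv:2603.28193 (2026).

\bibitem{AACD} F. Albiac, J. L. Ansorena, M. C\'uth and M. Doucha, \emph{Lipschitz free $p$-spaces for $0<p<1$}, Israel J. Math. \textbf{240} (2020), 65--98.

\bibitem{AAW} F. Albiac, J. L. Ansorena and P. Wojtaszczyk, \emph{On a `philosophical' question about Banach envelopes}, Rev. Mat. Complut. \textbf{34} (2021); arXiv:2003.07742.

\bibitem{AK} F. Albiac and N. J. Kalton, \emph{Lipschitz structure of quasi-Banach spaces}, Israel J. Math. \textbf{170} (2009), 317--335.

\bibitem{APS} R. J. Aliaga, E. Perneck\'a and R. J. Smith, \emph{De Leeuw representations of functionals on Lipschitz spaces}, arXiv preprint (2024).

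\bibitem{CR} M. C\'uth and T. Raunig, \emph{Canonical embedding of Lipschitz-free $p$-spaces}, Banach J. Math. Anal. \textbf{18} (2024); arXiv:2311.02920.

\bibitem{DW} S. E. Dreyfus and R. A. Wagner, \emph{The Steiner problem in graphs}, Networks \textbf{1} (1971), 195--207.

\bibitem{EMV} R. E. Erickson, C. L. Monma and A. F. Veinott, Jr., \emph{Send-and-split method for minimum-concave-cost network flows}, Math. Oper. Res. \textbf{12} (1987), 634--664.

\bibitem{GPP} L. Garc\'{\i}a-Lirola, C. Petitjean and A. Proch\'azka, \emph{Injectivity of Lipschitz operators}, arXiv:2205.03093 (2022).

\bibitem{Weaver} N. Weaver, \emph{Lipschitz algebras}, 2nd ed., World Scientific, 2018.

\bibitem{White} B. White, \emph{Rectifiability of flat chains}, Ann. of Math. (2) \textbf{150} (1999), 165--184.

\end{thebibliography}
\end{document}
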